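\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Semi-Ricci-flat forms and the Weil-Petersson metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Def}[thm]{Definition}
\newtheorem*{Notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\WP}{\omega_{WP}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Rm}{Rm}

\begin{document}
\maketitle

\begin{abstract}
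We show that in every dimension $n\geq 2$, there are families of Calabi-Yau manifolds on which no multiple of the Weil-Petersson form makes the normalised semi-Ricci-flat form semipositive. The optimal multiple is comparable to the squared diameter of the fibre, on the moduli of K3 surfaces and along every maximal degeneration with more than $n(n+1)/2$ polarised moduli.
\end{abstract}

\section{Introduction}

This paper measures how far the Ricci-flat metrics in a family of Calabi-Yau (CY) manifolds are from varying plurisubharmonically. The model statement is a theorem of Schumacher \cite{Sch}. In a family of canonically polarised manifolds, the K\"ahler-Einstein metrics are the restrictions of a closed semipositive $(1,1)$-form $\rho$ on the total space, and the fibre integral of $\rho^{n+1}$ is a constant multiple of the Weil-Petersson form. Its CY counterpart is the following:

\begin{question}\label{Q}
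Let $\pi:\X\to S$ be a polarised family of $n$-dimensional CY manifolds. Do the Ricci-flat K\"ahler forms on the fibres extend to a closed semipositive $(1,1)$-form $\rho$ on $\X$, such that $\pi_*(\rho^{n+1})$ is bounded by a constant multiple of the Weil-Petersson form?
\end{question}

A folklore conjecture predicted that one particular extension, normalised by an integral condition on its potential relative to a background form, is semipositive. This was disproved in \cite{CGP} by a family of elliptic curves. That example leaves Question \ref{Q} open, since for polarised tori another normalisation gives a semipositive form with zero fibre integral. The closest earlier work is by Braun, Choi and Schumacher \cite{BCS1}\cite{BCS2}. They obtain a positive answer when the Green's functions of the fibres are uniformly bounded below, which holds if the diameters are bounded. The remaining case is that of unbounded diameter. Tori might suggest that the diameter hypothesis is an artefact of the proof. We show that it is not, and that the answer to Question \ref{Q} is negative in every dimension $n\geq 2$.

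Our terminology is as follows.

\begin{itemize}
\item A \emph{family of CY manifolds} is a proper holomorphic submersion $\pi:\X\to S$ onto a connected complex manifold, whose fibres $X_s$ are connected $n$-dimensional K\"ahler manifolds with trivial canonical bundle. Its \emph{rank} at $s$ is the rank of the Kodaira-Spencer map $T_sS\to H^1(X_s,TX_s)$.

\item Locally on $S$ there is a relative holomorphic volume form $\Omega$. The \emph{Weil-Petersson form} is
\begin{equation}\label{WPdef}
\WP=\ddb K,\qquad K(s)=-\log\int_{X_s}\sqrt{-1}^{\,n^2}\Omega_s\wedge\overline{\Omega}_s .
\end{equation}

\item A \emph{semi-Ricci-flat form} is a smooth closed real $(1,1)$-form $\rho$ on $\X$, whose restriction $\omega_s$ to each fibre is a Ricci-flat K\"ahler form. We write
\[
V=\int_{X_s}\omega_s^n,\qquad \beta_\rho=\frac{\pi_*(\rho^{n+1})}{(n+1)V}.
\]
The form $\rho-\pi^*\beta_\rho$ is again semi-Ricci-flat, and has zero fibre integral. We call it \emph{normalised}.

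\item A \emph{polarisation} is a relatively ample line bundle $L$. In this case we take $\omega_s\in 2\pi c_1(L|_{X_s})$. Semi-Ricci-flat forms then exist by Yau's theorem \cite{Yau} and the implicit function theorem.

\item The \emph{positivity threshold} $\kappa(s)$ is the least $\kappa\geq 0$ for which
\[
\rho-\pi^*\beta_\rho+\kappa\,\pi^*\WP\geq 0\quad\text{at every point of }X_s .
\]
\end{itemize}

\begin{rmk}
The threshold is finite, and does not depend on the extension $\rho$ of the given fibre metrics. Question \ref{Q} has a positive answer for a given family exactly when $\kappa$ is bounded on $S$ (see Prop. \ref{defectprop}). Thus no choice of normalisation is involved in what follows.
\end{rmk}

The argument of \cite{BCS1} gives $\kappa(s)\leq C(n)\diam(X_s,\omega_s)^2$. Our main results give the matching lower bound.

\begin{thm}\label{K3thm}
There is an absolute constant $C$ such that for every family of K3 surfaces with a semi-Ricci-flat form, at every point $s$ where the rank is at least $4$,
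\[
C^{-1}\diam(X_s,\omega_s)^2\leq\kappa(s)\leq C\diam(X_s,\omega_s)^2 .
\]
In particular, for a polarised family of K3 surfaces of rank at least $4$ everywhere, Question \ref{Q} has a positive answer if and only if the fibres have bounded diameter.
\end{thm}

\begin{thm}\label{maxthm}
Let $(X_t,L_t)$ be a polarised algebraic maximal degeneration of $n$-dimensional CY manifolds. There is a constant $C$ such that the following holds for $0<|t|\ll1$. If a polarised family has fibre $(X_t,L_t)$ at a point $s$, and its rank at $s$ exceeds $n(n+1)/2$, then
\[
C^{-1}|\log|t||\leq\kappa(s)\leq C|\log|t|| .
\]
\end{thm}

Maximal degenerations are recalled in section \ref{maxsection}; along them $|\log|t||$ is comparable to the squared diameter. Theorem \ref{maxthm} applies for example to the Kuranishi family of any simply connected CY threefold with $h^{2,1}\geq7$ near a maximal degeneration. The number $n(n+1)/2$ is optimal: polarised abelian varieties have exactly this many moduli, they admit maximal degenerations, and they have $\kappa=0$.

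A second obstruction needs no assumption on the rank or on maximality, but it gives no rate.

\begin{thm}\label{codimthm}
Let $B$ be a smooth variety, and $\Y\subset\PP^N\times B$ a flat projective family of connected reduced Gorenstein $n$-folds with trivial relative dualising sheaf, polarised by $\mathcal{O}(1)$. Assume that the locus $S\subset B$ of smooth fibres is nonempty, and that the fibres have canonical singularities outside a closed subset of $B$ of codimension at least two. If the fibre over $0\in B$ is semi-log-canonical but not canonical, then $\kappa$ is unbounded on $S\cap U$ for every neighbourhood $U$ of $0$.
\end{thm}

\begin{cor}\label{hypcor}
For every $n\geq2$, Question \ref{Q} has a negative answer for the family of smooth hypersurfaces of degree $n+2$ in $\PP^{n+1}$, and already for a two-parameter algebraic subfamily.
\end{cor}

The proof of the sharp bounds runs as follows. The horizontal component of $\rho$ solves a Poisson equation on each fibre. Its source is the deviation of $|A|^2$ from its mean, where $A$ is the harmonic Kodaira-Spencer form. These forms take values in a bundle of rank $n(n+1)/2$, so if there are more of them, one vanishes at any chosen point. This dimension count is familiar from the study of harmonic forms of constant length \cite{Kot}. To make it quantitative under collapse, we place the zero at the centre of a ball on which the curvature is bounded at the scale of the diameter. Then $A$ stays small on a definite proportion of the volume, and the Poisson equation forces a deviation of order $\diam^2$. The ball comes from the work of Cheeger and Tian \cite{CT} for K3 surfaces, and from the metric SYZ theorems \cite{LiNA}\cite{LiVal}\cite{BL} for maximal degenerations.

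For Theorem \ref{codimthm}, a bound on $\kappa$ would make the pluricomplex energy of the CY measure plurisubharmonic on $S$, up to a multiple of $K$ and a continuous term. Extension across codimension two then limits its growth to $\log|\log|t||$ along a curve, whereas it grows at least like $|\log|t||$.

Section \ref{analytic} gathers the Riemannian estimates. Section \ref{semiflat} recalls the Poisson equation and expresses $\kappa$ through its solution. Section \ref{estimates} proves the theorems, and section \ref{further} lists what is not decided here.

\begin{Notation}
For $\eta=\sqrt{-1}\,\eta_{a\bar b}\,dz^a\wedge d\bar z^b$ and a $(1,0)$-vector $\xi$, we write $\eta(\xi)=\eta_{a\bar b}\xi^a\overline{\xi^b}$. The Riemannian metric of a K\"ahler form is scaled so that its Laplacian on functions is $\Delta=2g^{i\bar j}\partial_i\partial_{\bar j}$. The symbol $\avg_U$ is the mean over $U$ for the Riemannian volume, and $B(x,r)$ is a geodesic ball. In a one-parameter degeneration we put $\ell=|\log|t||$.
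\end{Notation}

\section{Analytic preliminaries}\label{analytic}

Throughout this section $(M,g)$ is a compact connected Ricci-flat manifold of real dimension $2n$ and diameter $D$. No constant depends on the volume or the injectivity radius.

\subsection{Comparison estimates}

We use the Bishop-Gromov inequality and the Laplacian comparison theorem in the forms
\begin{equation}\label{comparison}
\Vol B(x,r)\geq (r/D)^{2n}\Vol M\quad(0<r\leq D),\qquad \Delta\, d(x,\cdot)^2\leq 4n,
\end{equation}
the latter in the sense of distributions.

\begin{lem}\label{meanvalue}
(Mean value inequality) Let $f\geq0$ be smooth, with $\Delta f\geq-\Lambda r^{-2}f$ on $B(x,r)$ for some $\Lambda\geq0$. Then
\[
\sup_{B(x,r/2)}f\leq C(n,\Lambda)\avg_{B(x,r)}f .
\]
\end{lem}

\begin{proof}
For $\Lambda=0$ this is the theorem of Li and Schoen \cite{LS}, valid on complete manifolds of nonnegative Ricci curvature. In general, apply that case to the subharmonic function $e^{\sqrt\Lambda\,y/r}f$ on $B(x,r)\times\R_y\subset M\times\R$, and use volume doubling.
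\end{proof}

\begin{lem}\label{green}
(Green's function estimate) If $f$ is smooth on $M$ and $\Delta f\leq b$ for a constant $b\geq 0$, then $\avg_Mf-\min_Mf\leq C(n)\,bD^2$.
\end{lem}

\begin{proof}
The Green's function $G$ of $-\Delta$ with zero mean satisfies $G\geq-\gamma$, where $\gamma=C(n)D^2/\Vol M$ \cite[section 3]{BM}. Hence
\[
\avg_M f-f(x)=\int_M(G(x,\cdot)+\gamma)\Delta f\leq b\gamma\Vol M. \qedhere
\]
\end{proof}

\subsection{Harmonic tensors near a regular point}

\begin{Def}
For $0<\epsilon\leq1/4$, a point $x_0\in M$ is \emph{$\epsilon$-regular} if $|\Rm|\leq(\epsilon D)^{-2}$ on $B(x_0,\epsilon D)$. This condition is scale invariant.
\end{Def}

\begin{lem}\label{gradient}
(Gradient estimate) Suppose $M$ is K\"ahler, $x_0$ is $\epsilon$-regular, and $A$ is a harmonic $(0,1)$-form with values in $T^{1,0}M$. Then
\[
\sup_{B(x_0,\epsilon D/4)}|\nabla A|\leq \frac{C_1(n)}{\epsilon^{n+1}D}\left(\avg_M|A|^2\right)^{1/2}.
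\]
\end{lem}

\begin{proof}
Put $r=\epsilon D$ and $B_a=B(x_0,a)$. Writing $*$ for universal contractions, the Weitzenb\"ock formula and its derivative read
\[
\nabla^*\nabla A=\Rm*A,\qquad \nabla^*\nabla(\nabla A)=\Rm*\nabla A+\nabla\Rm*A .
\]
A Ricci-flat metric is a static Ricci flow, so Shi's local derivative estimate \cite{Shi} gives $|\nabla\Rm|\leq C(n)r^{-3}$ on $B_{r/2}$. Therefore $f=|A|^2+r^2|\nabla A|^2$ satisfies $\Delta f\geq-C(n)r^{-2}f$ on $B_{r/2}$.

Let $\chi$ be a Lipschitz cutoff supported in $B_r$, equal to one on $B_{r/2}$, with $|\nabla\chi|\leq4/r$. Pairing the first equation with $\chi^2A$ and integrating by parts,
\[
r^2\int_{B_{r/2}}|\nabla A|^2\leq C(n)\int_{B_r}|A|^2 .
\]
By Lemma \ref{meanvalue} and (\ref{comparison}),
\[
\sup_{B_{r/4}}f\leq C(n)\avg_{B_{r/2}}f\leq C(n)\epsilon^{-2n}\avg_M|A|^2. \qedhere
\]
\end{proof}

\subsection{Cheeger-Tian's $\epsilon$-regularity theorem}

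\begin{thm}\label{CTthm}
\cite{CT} There are absolute constants $\epsilon_0,C_0>0$ such that on a compact Ricci-flat 4-manifold, $\int_{B(x,r)}|\Rm|^2\leq\epsilon_0$ implies $|\Rm|\leq C_0r^{-2}$ on $B(x,r/2)$.
\end{thm}

\begin{cor}\label{K3regular}
There is an absolute $\epsilon>0$ such that every Ricci-flat K3 surface has an $\epsilon$-regular point.
\end{cor}

\begin{proof}
By Chern-Gauss-Bonnet, $\int_M|\Rm|^2$ is an absolute constant $e_0$. Fix an integer $k\geq e_0/\epsilon_0$. A minimising geodesic of length $D$ contains the centres of $k$ disjoint balls of radius $D/(2k)$. Theorem \ref{CTthm} applies to at least one of them.
\end{proof}

\subsection{The generic region of a maximal degeneration}\label{maxsection}

Consider a polarised algebraic family $(X_t,L_t)$ of $n$-dimensional CY manifolds over a punctured curve, with local coordinate $t$ at the puncture. We call it a \emph{maximal degeneration} if it has a semistable simple normal crossing model and its essential skeleton has dimension $n$. The first condition can always be arranged by a finite base change. The second is equivalent to maximal unipotency of the monodromy on $H^n$. We only need the following metric information.

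\begin{thm}\label{SYZinput}
For a maximal degeneration, the Ricci-flat metrics $\omega_t\in2\pi c_1(L_t)$ satisfy:
\begin{itemize}
\item (Diameter) $C^{-1}\ell\leq\diam(X_t,\omega_t)^2\leq C\ell$ for small $t$.
\item (Semiflat limit) There are a ball $W\subset\R^n$, a smooth function $u$ on $W$ with positive definite Hessian, and open holomorphic embeddings
\[
\left\{z\in(\C^*)^n:\ \frac{(\log|z_1|,\ldots,\log|z_n|)}{\log|t|}\in W\right\}\hookrightarrow X_t ,
\]
with the following property. In the coordinates $\zeta_i=\log z_i/\log|t|$ on the universal cover $W+\sqrt{-1}\R^n$, the forms $\ell^{-1}\omega_t$ converge in $C^\infty_{loc}$ to $\ddb\,u(\mathrm{Re}\,\zeta)$.
\end{itemize}
\end{thm}

The diameter bound is due to Li and Tosatti \cite{LT}. The semiflat limit was proved by Li \cite[section 4]{LiNA} under a comparison property for the non-archimedean Monge-Amp\`ere equation, following his work on the Fermat family \cite{LiFermat}. A weak form of that property suffices. He established it for all maximal degenerations in \cite{LiVal}, using the valuatively independent bases of Blum and Liu \cite{BL}. We use Theorem \ref{SYZinput} only for Theorem \ref{maxthm}.

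\begin{cor}\label{maxregular}
For a maximal degeneration there is $\epsilon>0$ such that $(X_t,\omega_t)$ has an $\epsilon$-regular point for all small $t$.
\end{cor}

\begin{proof}
We work with $\ell^{-1}\omega_t$, whose diameter is bounded above. Let $W'\Subset W$ be a concentric ball. On the universal cover the metric is periodic in each $\mathrm{Im}\,\zeta_i$ with period $2\pi/\ell$, so the convergence is uniform on $W'+\sqrt{-1}\R^n$. There the metric is uniformly equivalent to the Euclidean one, and has bounded curvature.

Choose $x_t\in X_t$ over the centre of $W$. Any path from $x_t$ which leaves the region over $W'$ has length at least some $r_0>0$ independent of $t$. Thus $|\Rm|\leq C$ on $B(x_t,r_0)$, and any sufficiently small $\epsilon$ works.
\end{proof}

\section{Semi-Ricci-flat forms}\label{semiflat}

\subsection{Horizontal lifts and the Poisson equation}

Let $\rho$ be a semi-Ricci-flat form. A vector $\xi\in T^{1,0}_sS$ has a unique lift $v_\xi$ along $X_s$ which is $\rho$-orthogonal to the fibre. Put
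\[
c_\xi=\rho(v_\xi),\qquad A_\xi=\bar\partial v_\xi|_{X_s}.
\]
Then $c_\xi$ is a real function on $X_s$. The form $A_\xi$ is a $\bar\partial$-closed $T^{1,0}X_s$-valued $(0,1)$-form, depends linearly on $\xi$, and represents the Kodaira-Spencer class. The next lemma is known \cite{Sch}\cite{BCS1}\cite{BCS2}; we include the calculation to fix the signs.

\begin{lem}\label{poisson}
(Poisson equation) The form $A_\xi$ is harmonic, and the tensor $g_{i\bar j}(A_\xi)^i_{\bar k}$ is symmetric in $j,k$. Moreover
\begin{equation}\label{poissoneq}
\tfrac12\Delta c_\xi=\WP(\xi)-|A_\xi|^2,\qquad \WP(\xi)=\avg_{X_s}|A_\xi|^2,\qquad \beta_\rho(\xi)=\avg_{X_s}c_\xi .
\end{equation}
\end{lem}

\begin{proof}
Restrict to a disc in $S$ with coordinate $s$ and $\xi=\partial_s$. In local coordinates $(z,s)$ on the total space write $\rho=\ddb\Phi$ and $\Omega=F\,dz^1\wedge\cdots\wedge dz^n$. With $g_{i\bar j}=\Phi_{i\bar j}$,
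\[
v_\xi=\partial_s-g^{i\bar j}\Phi_{s\bar j}\partial_i,\qquad c_\xi=\Phi_{s\bar s}-g^{i\bar j}\Phi_{s\bar j}\Phi_{i\bar s}.
\]
The fibres are Ricci-flat and have constant volume, so
\begin{equation}\label{MA}
\log\det(g_{i\bar j})=\log|F|^2+K(s)+\text{const}.
\end{equation}
We have $g_{i\bar j}A^i_{\bar k}=-\nabla_{\bar k}\nabla_{\bar j}\Phi_s$, which is symmetric. Commuting derivatives, and using that the Ricci tensor vanishes,
\[
g^{l\bar k}\nabla_l\nabla_{\bar k}\nabla_{\bar j}\Phi_s=\partial_{\bar j}\left(g^{l\bar k}\Phi_{l\bar ks}\right)=\partial_{\bar j}\left(F_s/F+K_s\right)=0 .
\]
Thus $\bar\partial^*A_\xi=0$.

After a linear change $z\mapsto Mz+sb$, we may assume that $g_{i\bar j}=\delta_{ij}$ and $\Phi_{s\bar j}=0$ at a given point. At that point
\[
\tfrac12\Delta c_\xi=\sum_k\Phi_{k\bar ks\bar s}-\sum_{j,k}|\Phi_{k\bar js}|^2-\sum_{j,k}|\Phi_{s\bar j\bar k}|^2 .
\]
The first two terms add up to $\partial_s\partial_{\bar s}\log\det(g_{i\bar j})$, which is $K_{s\bar s}$ by (\ref{MA}). The last sum is $|A_\xi|^2$. This proves the first equation, and integration gives the second. The third follows from $\rho^{n+1}=(n+1)c_\xi\,\rho^n\wedge\sqrt{-1}\,ds\wedge d\bar s$.
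\end{proof}

\subsection{The positivity defect}

\begin{Def}
The \emph{defect} in the direction $\xi\in T_s^{1,0}S$ is
\[
m(\xi)=\avg_{X_s}c_\xi-\min_{X_s}c_\xi .
\]
\end{Def}

By Lemma \ref{poisson}, the defect depends only on $\omega_s$ and the Kodaira-Spencer class of $\xi$. It vanishes exactly when $|A_\xi|$ is constant, as happens on flat tori.

\begin{prop}\label{defectprop}
The threshold $\kappa(s)$ is the least $\kappa\geq0$ such that $m(\xi)\leq\kappa\,\WP(\xi)$ for all $\xi\in T^{1,0}_sS$. For a constant $C\geq0$, the given fibre metrics extend to a semipositive semi-Ricci-flat form $\rho'$ with $\beta_{\rho'}\leq C\WP$ if and only if $\sup_S\kappa\leq C$.
\end{prop}

\begin{proof}
Every tangent vector to $\X$ along $X_s$ is $v_\xi+w$ with $w$ vertical, and $\rho(v_\xi+w)=c_\xi+\omega_s(w)$. By (\ref{poissoneq}), a semi-Ricci-flat form $\rho$ is therefore semipositive along $X_s$ if and only if
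\begin{equation}\label{criterion}
\beta_\rho(\xi)\geq m(\xi)\quad\text{for all }\xi\in T_s^{1,0}S .
\end{equation}
Adding $\pi^*\eta$ to $\rho$, for a closed real $(1,1)$-form $\eta$, adds $\eta$ to $\beta_\rho$. This gives the first claim. If $\sup_S\kappa\leq C$, we can take $\rho'=\rho-\pi^*\beta_\rho+C\pi^*\WP$. The converse is (\ref{criterion}) applied to $\rho'$.
\end{proof}

\section{Estimates on the positivity threshold}\label{estimates}

\subsection{Upper bound}

The following is the estimate of Braun, Choi and Schumacher \cite{BCS1}, with the dependence on the diameter made explicit.

\begin{prop}\label{upper}
For every family, $\kappa(s)\leq C(n)\diam(X_s,\omega_s)^2$.
\end{prop}

\begin{proof}
By (\ref{poissoneq}) we have $\Delta c_\xi\leq2\WP(\xi)$. Apply Lemma \ref{green}.
\end{proof}

\subsection{Lower bound I: zeros of harmonic forms}

\begin{thm}\label{lower}
(Defect estimate) Suppose $(X_s,\omega_s)$ has diameter $D$ and an $\epsilon$-regular point. Then there is a subspace $N\subset T_s^{1,0}S$ of codimension at most $n(n+1)/2$ such that
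\[
m(\xi)\geq c(n,\epsilon)\,D^2\,\WP(\xi),\qquad\forall\xi\in N,
\]
with $c(n,\epsilon)>0$. If the rank at $s$ exceeds $n(n+1)/2$, then $\kappa(s)\geq c(n,\epsilon)D^2$.
\end{thm}

\begin{proof}
Let $x_0$ be the $\epsilon$-regular point, and put $N=\{\xi:A_\xi(x_0)=0\}$. The codimension bound follows from the symmetry in Lemma \ref{poisson}.

Take $\xi\in N$. There is nothing to prove if $\WP(\xi)=0$, so we normalise
\[
\WP(\xi)=\avg_{X_s}|A_\xi|^2=1 .
\]
Let $R=\delta D$, where $\delta=\min\{\epsilon/4,\ \epsilon^{n+1}/(2C_1)\}$. Integrating the bound of Lemma \ref{gradient} along minimising geodesics from $x_0$ gives $|A_\xi|\leq1/2$ on $B(x_0,R)$. By (\ref{poissoneq}), the function $f=c_\xi-\min c_\xi$ satisfies
\[
f\geq0,\qquad\avg_{X_s}f=m(\xi),\qquad\Delta f\geq1\ \text{ on }B(x_0,R).
\]

We estimate the supremum of $f$ on $B(x_0,R/2)$ in two ways. By Lemma \ref{meanvalue} and (\ref{comparison}),
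\[
\sup_{B(x_0,R/2)}f\leq C(n)\avg_{B(x_0,R)}f\leq C(n)\delta^{-2n}m(\xi).
\]
By Laplacian comparison, the continuous function $f-\frac1{4n}d(x_0,\cdot)^2$ is subharmonic on $B(x_0,R)$. The ball $B(x_0,R/2)$ has nonempty boundary, since some point is at distance at least $D/2$ from $x_0$. The maximum principle on this ball gives
\[
\sup_{B(x_0,R/2)}f\geq f(x_0)+\frac{R^2}{16n}\geq\frac{\delta^2D^2}{16n}.
\]
Hence $m(\xi)\geq C(n)^{-1}\delta^{2n+2}D^2$.

If the rank exceeds $n(n+1)/2$, then $N$ is not contained in the kernel of the Kodaira-Spencer map. So it contains a vector with $\WP(\xi)>0$, and Prop. \ref{defectprop} gives the bound on $\kappa(s)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{K3thm} and \ref{maxthm}]
For K3 surfaces, combine Prop. \ref{upper}, Theorem \ref{lower} and Cor. \ref{K3regular}. The last assertion of Theorem \ref{K3thm} then follows from Prop. \ref{defectprop}. For maximal degenerations, use Cor. \ref{maxregular} instead, together with the diameter bound in Theorem \ref{SYZinput}.
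\end{proof}

\begin{rmk}
The failure is not confined to a few directions. By (\ref{criterion}), on a family of K3 surfaces \emph{every} semipositive semi-Ricci-flat form satisfies $\beta_\rho\geq c\,\diam(X_s)^2\,\WP$ on a subspace of $T_s^{1,0}S$ of codimension at most three, with $c>0$ absolute.
\end{rmk}

\subsection{Lower bound II: energy of the Calabi-Yau measure}

We now work in the setting of Theorem \ref{codimthm}. Denote the fibres by $Y_s$, and let $\Omega$ generate the relative dualising sheaf. Let $\theta=\ddb\log\|z\|^2$ be the Fubini-Study form, pulled back to $\Y$. Over $S$ choose a smooth $\varphi$ such that $\rho_0=\theta+\ddb\varphi$ is semi-Ricci-flat, and let $\mu_s=\omega_s^n/V$.

For a smooth function $\psi$ on $Y_s$ with $\theta_\psi=\theta+\ddb\psi\geq0$, the Monge-Amp\`ere energy is
\[
E_s(\psi)=\frac1{(n+1)V}\sum_{j=0}^n\int_{Y_s}\psi\,\theta_\psi^j\wedge\theta^{n-j}.
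\]
It is concave \cite{BBGZ}: for two such functions,
\begin{equation}\label{concave}
E_s(\psi')\leq E_s(\psi)+\frac1V\int_{Y_s}(\psi'-\psi)\,\theta_\psi^n .
\end{equation}
The \emph{energy of the CY measure} is
\[
I(s)=E_s(\varphi)-\int_{Y_s}\varphi\,d\mu_s=\sup_\psi\left(E_s(\psi)-\int_{Y_s}\psi\,d\mu_s\right),
\]
where the second equality follows from (\ref{concave}). Notice that $0\leq I(s)\leq\mathrm{osc}_{Y_s}\varphi$.

\begin{lem}\label{energyupper}
If $\kappa\leq\kappa_0$ on $S$ near $0$, then $I\leq C-n\kappa_0K$ on $S$ near $0$.
\end{lem}

\begin{proof}
Replace $B$ by a small ball around $0$. The form $\rho=\rho_0+\pi^*(\kappa_0\WP-\beta_{\rho_0})$ is semipositive, hence so is $\pi_*(\rho^n\wedge\theta)$. Terms with two or more factors from the base have zero fibre integral, so
\[
\begin{split}
0&\leq V^{-1}\pi_*(\rho_0^n\wedge\theta)+n(\kappa_0\WP-\beta_{\rho_0})\\
&=\beta_{\rho_0}-\ddb\int_{Y_s}\varphi\,d\mu_s+n\kappa_0\WP .
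\end{split}
\]
In the second line we substituted $\theta=\rho_0-\ddb\varphi$. Expanding $\rho_0^{n+1}-\theta^{n+1}$,
\[
\beta_{\rho_0}=\frac{\pi_*(\theta^{n+1})}{(n+1)V}+\ddb E_s(\varphi).
\]
The first term on the right is a multiple of the curvature of the Deligne self-pairing of $\mathcal O(1)$. The Deligne metric of a flat projective family is continuous \cite{Mor}, so this term is $\ddb\,b$ for a function $b$ continuous on all of $B$. Thus
\[
h=b+I+n\kappa_0K
\]
is plurisubharmonic on $S$. It suffices to extend $h$ to a plurisubharmonic function on $B$, because such a function is bounded above near $0$.

The function $K$ is locally bounded above on $B$. Indeed, each fibre is reduced, so it contains a point where $\pi$ is smooth, and a fixed chart there contributes a definite amount to the integral in (\ref{WPdef}).

Next take a point where $B\setminus S$ is a smooth hypersurface $\{y_1=0\}$ and all nearby fibres have canonical singularities. Over each transverse disc $\{y'=\text{const}\}$, where $y'=(y_2,y_3,\ldots)$, we have a projective smoothing of a CY variety with canonical singularities. For such a smoothing, $\mathrm{osc}_{Y_s}\varphi$ is bounded near the centre of the disc \cite{RZ}\cite{DGG}. So $h(\cdot,y')$ is bounded above near $y_1=0$, and extends subharmonically. For a small fixed $\delta$, the maximum principle gives
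\[
h(y_1,y')\leq\max_{|y|=\delta}h(y,y'),\qquad 0<|y_1|<\delta .
\]
The right side is locally bounded in $y'$, so $h$ extends plurisubharmonically across $\{y_1=0\}$.

The remaining points of $B\setminus S$ lie in an analytic set of codimension at least two. Plurisubharmonic functions extend across such sets, by the theorem of Grauert and Remmert.
\end{proof}

Choose a smooth curve $T\subset B$ through $0$ which meets $S$, with local coordinate $t$ at $0$.

\begin{lem}\label{energylower}
Along $T$ we have $-K(t)=O(\log\ell)$ and $\liminf_{t\to0}I(t)/\ell>0$.
\end{lem}

\begin{proof}
Let $Z$ be the singular locus of $Y_0$. It has dimension less than $n$. Choose homogeneous polynomials $P_j$ of a common degree $k$ with common zero set $Z\subset\PP^N$, and put
\[
\psi_t=\frac1k\log\left(\frac{\sum_j|P_j|^2}{\|z\|^{2k}}+|t|^2\right).
\]
Then $\theta_{\psi_t}\geq0$. After scaling the $P_j$, we have $-2\ell/k\leq\psi_t\leq0$ for small $t$. We compare the averages of $\psi_t$ against $\mu_t$ and against $\theta^n$.

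Shrink $T$ so that $Y_0$ is its only singular fibre. The total space $\Y_T$ is Cohen-Macaulay and smooth outside $Z$, hence normal. By inversion of adjunction \cite{Kaw}, the pair $(\Y_T,Y_0)$ is log canonical. Take a log resolution of this pair and of the ideal generated by $t$ and the $P_j$, which is an isomorphism outside $Z$. Write its central fibre as $\sum b_iE_i$, and the pullback of the ideal as $\mathcal O(-\sum m_iE_i)$. The log discrepancies $a_i$ of the $E_i$ are nonnegative, and vanish for the components of $Y_0$.

Let $d$ be the dimension of the subcomplex of the dual complex spanned by the $E_i$ with $a_i=0$. The theorem of Boucksom and Jonsson \cite[Theorem A]{BJ} gives:
\begin{itemize}
\item The volume $e^{-K(t)}$ is asymptotic to a positive multiple of $\ell^d$.
\item Let $w_i$ be local equations of the $E_i$. Under the logarithm maps $x_i=\log|w_i|/\log|t|$, the measures $\mu_t$ converge to a probability measure $\mu_0$ of Lebesgue type on the $d$-dimensional faces of that subcomplex.
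\end{itemize}
The first statement gives the bound on $K$. It also gives $d\geq1$. Otherwise Fatou's lemma would make $\Omega_0$ square integrable on the smooth locus of $Y_0$. For a reduced Gorenstein variety, this means that $Y_0$ is normal with canonical singularities, contrary to hypothesis.

A face of positive dimension corresponds to an intersection of at least two divisors. Such an intersection lies over $Z$, so the face has a vertex with $m_i>0$. Locally $k\psi_t=\sum m_i\log|w_i|^2+O(1)$, whence
\begin{equation}\label{CYaverage}
\lim_{t\to0}\frac{-1}{\ell}\int_{Y_t}\psi_t\,d\mu_t=\frac2k\int\sum_im_ix_i\,d\mu_0=:a>0 .
\end{equation}
On the other hand, by flatness the measures $\theta^n|_{Y_t}$ converge weakly on $\PP^N$ to $\theta^n|_{Y_0}$, which gives no mass to $Z$. The functions $\psi_t/\ell$ are uniformly bounded, and tend to zero locally uniformly off $Z$. Hence
\begin{equation}\label{FSaverage}
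\int_{Y_t}\psi_t\,\theta^n=o(\ell).
\end{equation}

For $0<\lambda<1$ we have $\theta_{\lambda\psi_t}=(1-\lambda)\theta+\lambda\theta_{\psi_t}$. Thus $\theta_{\lambda\psi_t}^n$ is the sum of $(1-\lambda)^n\theta^n$ and a positive measure of mass at most $n\lambda V$. By (\ref{concave}) with $\psi'=0$, and (\ref{FSaverage}),
\[
E_t(\lambda\psi_t)\geq\frac\lambda V\int_{Y_t}\psi_t\,\theta_{\lambda\psi_t}^n\geq-\frac{2n\lambda^2}{k}\,\ell-o(\ell).
\]
Using $\lambda\psi_t$ as a competitor for $I(t)$, and (\ref{CYaverage}),
\[
\liminf_{t\to0}\frac{I(t)}\ell\geq\lambda a-\frac{2n\lambda^2}k ,
\]
which is positive for small $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{codimthm}]
If $\kappa$ were bounded near $0$, then Lemma \ref{energyupper} and the first part of Lemma \ref{energylower} would give $I(t)=O(\log\ell)$. This contradicts the second part.
\end{proof}

\begin{proof}[Proof of Cor. \ref{hypcor}]
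In the linear system of hypersurfaces of degree $n+2$, the singular members form an irreducible divisor whose general point has a single ordinary double point. This singularity is canonical for $n\geq2$. So the non-canonical members lie in a closed set $\Sigma$ of codimension at least two.

Let $0$ be the point given by $z_0z_1\cdots z_{n+1}$, whose zero set is semi-log-canonical and not normal. A general plane through $0$ meets $\Sigma$ in finitely many points, and contains smooth members. Let $B$ be an affine chart of this plane around $0$. The Poincar\'e residue trivialises the relative dualising sheaf over $B$. Now apply Theorem \ref{codimthm} and Prop. \ref{defectprop}.
\end{proof}

\begin{rmk}
For $n=1$ a node is not canonical, so the codimension hypothesis fails for plane cubics. This is consistent with $\kappa=0$ for elliptic curves.
\end{rmk}

\section{Further directions}\label{further}

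The following questions are not decided by our results.

\begin{itemize}
\item Determine the growth of $\kappa$ along a maximal degeneration with holonomy $SU(n)$ and at most $n(n+1)/2$ moduli. The dimension count is then unavailable. One would need to know when the harmonic Kodaira-Spencer forms can have asymptotically constant length.

\item Find the rate in Theorem \ref{codimthm} for non-maximal degenerations in dimension at least three. Regular points need not exist with uniform $\epsilon$ when the collapsing fibres are not flat. Some hypothesis is needed for a bound by $\diam^2$: on the product of a fixed K3 surface with a degenerating elliptic curve, the defect in the K3 directions stays constant and the defect in the elliptic direction is zero.

\item Our theorems exclude semipositive extensions whose fibre integral is controlled by $\WP$. They do not exclude extensions with larger fibre integral. By (\ref{criterion}), these exist exactly when some closed form on $S$ dominates the defect, and Theorem \ref{lower} gives a lower bound for any such form.
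\end{itemize}

\end{document}
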